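\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{\textbf{Arbitrarily Small Decreases in Conductances Can Reverse Recurrence and Transience}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

We study a random walk whose edge conductances decrease according to a schedule fixed in advance. Amir, Benjamini, Gurel-Gurevich and Kozma conjectured that if the total decrease is by a bounded factor, then the walk is recurrent or transient according as the initial network is. Li and Park recently showed that some bounded factor is enough to defeat the conjecture. We ask whether it survives when the factor is close to one, and show that it does not. For every $K>1$ we construct a recurrent graph of maximum degree four on which each conductance drops once, at a deterministic time, from $K$ to $1$, and the walk is transient. We also construct a transient graph of the same kind on which the walk is recurrent. In addition, we determine exactly how slowly conductances must fall for these reversals to be impossible: the largest logarithmic decrease per step must be summable over time. The proof treats the edges that are about to change as forceful links superimposed on a symmetric chain, and exhibits a network in which their accumulated influence carries the walk across an arbitrarily severe bottleneck.

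\section{Introduction}

Whether a random walk on a fixed network keeps returning to its starting point is decided by the resistance of the network to infinity. The answer is therefore robust: multiplying the conductances by bounded factors does not alter it. Many networks change while they are being explored, however, and it is natural to ask how much of this robustness remains when the changes are monotone and take no account of the walker's position.

Amir, Benjamini, Gurel-Gurevich and Kozma \cite[Conjecture 7.1]{ABGK} conjectured that all of it remains. Two of their four statements concern increasing conductances $c_t\uparrow c_\infty$. The other two concern decreasing conductances $c_t\downarrow c_\infty$, and assert that the walk is transient if $c_\infty$ is transient, and recurrent if $c_0$ is recurrent and $c_0/c_\infty$ is bounded. Li and Park \cite{LP} recently proved the first two statements. They disproved the last two, even under the condition that $c_\infty\ge\beta c_0$ for some $\beta>0$.

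This leaves the perturbative question. Is there a number $K>1$ such that a decrease by a factor of at most $K$ preserves recurrence and transience? One might expect so, at least when degrees and conductances are bounded. Such an environment is monotone, is uniformly close to a fixed one, and includes the constant environments, to which the theorems for increasing conductances apply. To our knowledge the question has not been answered before.

We show that no such $K$ exists, for either recurrence or transience. For every $K>1$, both properties can be reversed with probability one on graphs of maximum degree four, by letting each conductance drop once from $K$ to $1$ (Theorem \ref{main}). The initial and the final networks then define the same simple random walk. The reversals persist under any bound on the rate of decrease that is not summable over time, and are impossible under any bound that is (Theorem \ref{rate}).

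Our approach has a parallel in the analysis of misinformation by Acemoglu, Ozdaglar and ParandehGheibi \cite{AOP}. They write a transition matrix as the sum of a doubly stochastic matrix and a remainder supported on \emph{forceful links}. Using Schweitzer's perturbation formula \cite{Sch}, they express the effect of the remainder as the weight carried by each link times a difference of potentials across it, and they control these differences by passage times and cuts. In their work the location of a forceful link matters more than its strength. We borrow their terminology, and exhibit a placement in which weak links have an overwhelming effect. Our forceful links lie along a moving front that separates the edges already lowered from the others.

The argument has three parts. First, we study a network with long edges, in which the front follows the rightmost position reached by the walk. The height of the walk is a martingale plus a multiple of the number of visits to the front. When $K=1$, the number of visits in $J$ steps is of order $J^{1/2}$, the same as the martingale. Any $K>1$ raises the exponent above $1/2$, so that the forceful links dominate. Second, we cut out of this network a finite \emph{valve}, which the walk crosses with probability close to one although its effective conductance is negligible. Third, we show that a front which follows the walk can be replaced by a deterministic schedule on a graph of bounded degree. Suitable arrangements of valves then give both reversals.

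The closest earlier work is \cite{LP}, to which the disproof of the conjecture for decreasing conductances is due. Our contribution is to reach every ratio $K>1$ and every nonsummable rate, in both directions, with bounded degrees and uniformly bounded conductances. Earlier positive results include those of \cite{ABGK} for the half-line and for trees, and those of Dembo, Huang and Sidoravicius \cite{DHS} and Dembo, Huang, Morris and Peres \cite{DHMP} for growing graphs. Moumeni \cite{Mou} obtains further results in the increasing case. Park and Ray \cite{PR} show that recurrence and transience are preserved when the changes in resistance are summable over all edges and all times.

Several of our tools have precedents. Comparing a drift collected at fresh sites with a martingale is the method of Benjamini and Wilson \cite{BW} for excited random walk, and it underlies the example in \cite[Section 6]{ABGK}, where the environment observes the walk. Our passage time estimate follows the supermartingale method of Aspandiiarov, Iasnogorodski and Menshikov \cite{AIM}. The change of exponent is a discrete form of the dependence of boundary exponents of stable processes on a critical killing rate; see Cho, Kim, Song and Vondra\v{c}ek \cite{CKSV}. Widely separated switching times appear in \cite[Example 4.6]{ABGK}.

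Section \ref{model} sets up the model. Section \ref{influence} estimates the influence of the forceful links, and Section \ref{valves} constructs valves. Section \ref{schedules} passes to deterministic schedules. Section \ref{results} proves the main results, and Section \ref{conclusions} concludes. Two technical lemmas are proved in the appendices.

\vskip 1pc
\noindent\textbf{Notation and Terminology:} A \emph{network} is a connected undirected graph with positive edge conductances. Intervals such as $[1,N]$ are sets of integers. We use the following standard facts about fixed networks \cite[Chapter 2]{LyP}. The effective conductance between $a$ and $b$ is the minimum of $\sum_{\{x,y\}}w(x,y)(\phi(x)-\phi(y))^2$ over functions with $\phi(a)=0$ and $\phi(b)=1$. A finite subnetwork that meets the rest of the network in only two vertices can be replaced by one edge carrying its effective conductance, without changing hitting probabilities outside it. A network is recurrent exactly when its resistance to infinity is infinite. We also use L\'evy's extension of the Borel--Cantelli lemma \cite[Theorem 12.15]{Wil}: if $A_n\in\mathcal F_n$, then almost surely $A_n$ occurs infinitely often exactly when $\sum_nP(A_n\mid\mathcal F_{n-1})=\infty$.

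\section{Evolution of the Walk}\label{model}

\subsection{Description of the Environment}

Let $G$ be a connected, locally finite graph. An \emph{environment} is a deterministic sequence $c_0,c_1,\ldots$ of positive functions on its edges. The walk in this environment is the Markov chain with
\[
P(X_{t+1}=y\mid X_t=x)=\frac{c_t(x,y)}{\sum_z c_t(x,z)}.
\]
As in \cite{ABGK}, the walk is \emph{recurrent} if it almost surely visits every vertex infinitely often, and \emph{transient} if it almost surely visits every vertex finitely often.

\subsection{Assumptions}

Throughout the paper we fix a number $K>1$ and a sequence $\delta_t\ge0$.

\begin{assumption}\label{ratio}
(Bounded Decrease) For every edge $e$ and time $t$, we have $c_0(e)/K\le c_{t+1}(e)\le c_t(e)$.
\end{assumption}

\begin{assumption}\label{speed}
(Rate of Decrease) For every edge $e$ and time $t$, we have $c_{t+1}(e)\ge \exp(-\delta_t)\,c_t(e)$.
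\end{assumption}

Under Assumption \ref{ratio}, the fixed networks $c_t$ are either all recurrent or all transient. Assumption \ref{speed} adds nothing when $\delta_t=\log K$ for all $t$.

\subsection{Record Networks}

It is convenient to work first with environments that observe a single statistic of the walk. This dependence is removed in Section \ref{schedules}.

\begin{definition}
A \emph{record network} is a network with \emph{base conductances} $w(e)$, in which each vertex $x$ has a \emph{level} $\ell(x)$ and each edge $e$ has a \emph{switch level} $\sigma(e)$, both nonnegative integers. For $k\ge0$, let
\[
c^{(k)}(e)=\begin{cases}Kw(e)&\text{if }k<\sigma(e),\\ w(e)&\text{if }k\ge\sigma(e).\end{cases}
\]
The \emph{record walk} $Y_0,Y_1,\ldots$ steps from $Y_j$ using the conductances $c^{(M_j)}$, where $M_j=\max_{i\le j}\ell(Y_i)$ is the \emph{record}.
\end{definition}

At any stopping time $j$ with $\ell(Y_j)=M_j$, the future of the process is a record walk started from $Y_j$.

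\begin{example}\label{path}
\textbf{(Path)} Take the path on $[0,n]$ with $w\equiv1$, $\ell(x)=x$ and $\sigma(\{x-1,x\})=x$. On first reaching $k$, the record walk has probability $(1+1/(Kk))^{-1}$ of reaching $k+1$ before $0$. It therefore goes from $1$ to $n$ without visiting $0$ with probability of order $n^{-1/K}$. This exceeds the value $1/n$ for a fixed environment, but still tends to zero. A different geometry is needed to make such a probability close to one.
\end{example}

\section{Influence of Forceful Links}\label{influence}

\subsection{Symmetric and Influence Matrices}

Let $\Pi$ be the following record network on $\mathbb Z^2$. For each $h\ge1$, a \emph{horizontal} edge of base conductance $h^{-2}$ joins $(x,z)$ to $(x+h,z)$. A \emph{diagonal} edge of base conductance $1$ joins $(x,z)$ to $(x+1,z+1)$. The level of $(x,z)$ is $\max\{x,0\}$, and the switch level of an edge is the level of its right endpoint. We write
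\[
w_h=h^{-2}+\mathbf 1_{\{h=1\}},\qquad S=\sum_{h\ge1}w_h.
\]
Degrees are infinite, but the total conductance at a vertex always lies between $2S$ and $2KS$.

Let $Y_j=(U_j,Z_j)$ be the record walk, started with $U_0\ge1$. An edge has conductance $Kw(e)$ at step $j$ exactly when its right endpoint lies strictly to the right of column $M_j$. We call this column the \emph{front}, and we call $\Delta_j=M_j-U_j$ the \emph{depth} of the walk.

In the notation of \cite{AOP}, we write the transition matrix of $c^{(k)}$ as $T+D^{(k)}$. Here $T$ is the transition matrix of the base conductances, which is symmetric, and the influence matrix $D^{(k)}$ has zero row sums. The height $z$ is harmonic for $T$, so all of its drift is due to $D^{(k)}$. The next lemma identifies this drift. It plays the role of the formula for excess influence in \cite{AOP}, with the diagonal edges leaving the front as the forceful links.

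\begin{lemma}\label{martingale}
Let $L_j=|\{i<j:\Delta_i=0\}|$ and $v=(K-1)/((K+1)S)$. Then $Z_j-vL_j$ is a martingale whose increments have conditional variance at most $1$.
\end{lemma}

\begin{proof}
Only the two diagonal edges at $Y_j$ change the height, by $+1$ and $-1$. If $\Delta_j\ge1$, both have conductance $1$ and the drift is zero. If $\Delta_j=0$, the upward edge has conductance $K$, the downward edge has conductance $1$, and the total conductance is $(K+1)S$. The drift is then $v$.
\end{proof}

\subsection{Passage Times to the Front}

The depth is a Markov chain on the nonnegative integers. From $d$ it makes the following moves, with probabilities proportional to the stated weights:
\begin{equation}\label{depth}
\begin{array}{ll}
d\to d+h,\quad h\ge1, &\text{weight }w_h,\\
d\to d-h,\quad 1\le h\le d, &\text{weight }w_h,\\
d\to0, &\text{additional weight }K\sum_{h>d}w_h.
\end{array}
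\end{equation}
The last line accounts for the jumps that set a new record. The total weight is between $2S$ and $(K+1)S$. Let $\tau=\min\{j\ge1:\Delta_j=0\}$ be the return time of this chain, started from $0$.

\begin{lemma}\label{tail}
There are constants $\alpha\in(1/2,1)$ and $A<\infty$, depending only on $K$, such that $P(\tau>t)\le At^{-\alpha}$ for all integers $t\ge1$.
\end{lemma}

\begin{proof}
Lemma \ref{lyapunov} in Appendix A provides $\alpha\in(1/2,1)$, $B\ge0$ and $\kappa\in(0,1]$ such that the function given by $f(0)=0$ and $f(d)=d^\alpha+B$ for $d\ge1$ satisfies
\[
E[f(\Delta_{j+1})-f(\Delta_j)\mid\Delta_j=d]\le-\kappa d^{\alpha-1}\qquad\text{for all }d\ge1.
\]
Hence
\[
V_j=f(\Delta_{j\wedge\tau})+\kappa\sum_{i=1}^{(j\wedge\tau)-1}\Delta_i^{\alpha-1},\qquad j\ge1,
\]
is a nonnegative supermartingale. The mean of $V_1$ is finite because $\sum_hw_hh^\alpha<\infty$.

Suppose that $\tau>t$. If $\Delta_i\ge t$ for some $i\in[1,t]$, then $V_i\ge t^\alpha$. Otherwise $V_{t+1}\ge\kappa t\cdot t^{\alpha-1}$. In both cases $\sup_jV_j\ge\kappa t^\alpha$, and the maximal inequality gives the result with $A=E[V_1]/\kappa$.
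\end{proof}

\subsection{Accumulated Influence}

Fix exponents $p$ and $q$ with
\begin{equation}\label{exponents}
1/\alpha<p<q<2.
\end{equation}
This is possible precisely because $\alpha>1/2$. For a large integer $W$, let
\[
J=\lceil W^p\rceil,\qquad N=\lceil W^q\rceil,\qquad \mathcal B=[-N,2N]\times[-W,2W].
\]

\begin{theorem}\label{climb}
Start the record walk on $\Pi$ at any point of $[1,N]\times[1,W]$. With probability tending to one as $W\to\infty$, uniformly in the starting point, it reaches the row $z=2W$ within $J$ steps and without leaving $\mathcal B$.
\end{theorem}

\begin{proof}
We show that each of three events has probability tending to one.

The first event is $L_J\ge n$, where $n=\lceil3W/v\rceil$. Since $\Delta_0=0$, the gaps $\tau_1,\tau_2,\ldots$ between visits to the front are independent copies of $\tau$. By Markov's inequality and Lemma \ref{tail},
\[
P(L_J<n)\le P(\tau_1+\cdots+\tau_n\ge J)\le\frac{nE[\tau\wedge J]}{J}=O(WJ^{-\alpha}),
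\]
which tends to zero because $p\alpha>1$.

The second event is that $|Z_j-Z_0-vL_j|<W$ for all $j\le J$. By Lemma \ref{martingale} and Doob's inequality, it fails with probability at most $J/W^2$. This tends to zero because $p<2$.

The third event is $\sum_{j<J}|U_{j+1}-U_j|<N$. Given the past, a horizontal displacement of length $h$ has probability at most $(K+1)w_h/(2S)$. Therefore $E[|U_{j+1}-U_j|\wedge N]=O(\log N)$, and the event fails with probability $O(J\log N/N)$. This tends to zero because $q>p$.

On the intersection of the three events, we have $U_j\in[-N,2N]$ and $Z_j>-W$ for all $j\le J$, while $Z_J>Z_0+3W-W>2W$. The height changes by at most one per step, so the walk reaches the row $2W$ before leaving $\mathcal B$.
\end{proof}

The strength $v$ of the forceful links affects only the constants in this proof. What matters is how often the walk uses them. The long edges make that frequency sensitive to $K$ on every scale, and so turn an arbitrarily small bias into a change of exponent.

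\section{Crossing Bottlenecks}\label{valves}

In a fixed network, a walk that must choose between a leak of conductance $\gamma$ and a bottleneck of effective conductance $\eta\gamma$ crosses the bottleneck first with probability less than $\eta$. We now construct record networks in which this probability is at least $1-\eta$.

\begin{definition}\label{valvedef}
Let $\gamma>0$ and $\eta\in(0,1)$. A \emph{$(\gamma,\eta)$-valve} is a finite record network with an \emph{entry} $a$ and an \emph{exit} $b$ that satisfy the following conditions.
\begin{itemize}
\item[(a)] We have $\ell(a)=0$ and $\ell(b)\ge1$, and no level or switch level exceeds $\ell(b)$.
\item[(b)] The effective conductance between $a$ and $b$ for the base conductances is at most $\eta\gamma$.
\item[(c)] If $a$ is joined to an absorbing vertex by an edge of fixed conductance $\gamma$ (the \emph{leak}), then the record walk from $a$ reaches $b$ before absorption with probability at least $1-\eta$.
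\end{itemize}
\end{definition}

Condition (c) continues to hold for any smaller leak $\gamma'$. Indeed, the probability in question is the expectation, for the walk without a leak, of the product of $c(a)/(c(a)+\gamma')$ over the visits to $a$ before $b$ is reached. Here $c(a)$ is the current total conductance at $a$.

\begin{theorem}\label{valve}
For every $K>1$, $\gamma>0$ and $\eta\in(0,1)$, there is a $(\gamma,\eta)$-valve. It can be chosen with maximum degree three, with entry and exit of degree one, and with every resistance $1/w(e)$ a dyadic rational.
\end{theorem}

\begin{proof}
By Lemma \ref{degree} in Appendix B, it is enough to prove the first sentence. Since all conductances can be multiplied by a constant, it is enough to do so for one value of $\gamma$ for each $\eta$.

Take the part of $\Pi$ induced by $\mathcal B$. Merge its top row into a single vertex $b$ of level $2N$ and delete the resulting loops. Add a vertex $a$ of level $0$, and join it to every point of $[1,N]\times[1,W]$ by an edge of base conductance $1/N$ and switch level $0$. The total conductance at $a$ is $W$. Put $\gamma=\sqrt N$, so that $\gamma/W\to0$ by (\ref{exponents}). Condition (a) is clear.

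For (b), let $\phi(a)=0$, $\phi(b)=1$ and $\phi(x,z)=\max\{0,(z-W)/W\}$. This function changes only along the diagonal edges between rows $W$ and $2W$. There are $3NW$ of them, and the change along each is $1/W$. The effective conductance is therefore at most
\[
\frac{3N}{W}=\frac{3\gamma}{W}\,\gamma=o(\gamma).
\]

For (c), the first step from $a$ enters the leak with probability $\gamma/(\gamma+W)=o(1)$. Otherwise it leads to a point of $[1,N]\times[1,W]$, whose level becomes the record. Consider a path of length at most $J$ from this point that stays in $\mathcal B$ and ends at its first visit to the top row. Each edge of the path has the same conductance, when it is used, in the valve as in $\Pi$. The total conductance at each vertex is at most that in $\Pi$ plus $1/N$, and hence at most $1+1/N$ times that in $\Pi$. The probability of the path in the valve is thus at least $(1+1/N)^{-J}$ times its probability in $\Pi$. Since $J/N\to0$, Theorem \ref{climb} shows that $b$ is reached before absorption with probability $1-o(1)$. Both (b) and (c) hold once $W$ is large.
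\end{proof}

\section{Deterministic Schedules}\label{schedules}

We next remove the dependence of the environment on the record. The idea is to detain the walk at each new level for so long that the schedule can wait for it. Call a record network \emph{admissible} if it is infinite, has maximum degree three, has finitely many vertices on each level, and has dyadic rational resistances $1/w(e)$.

\begin{theorem}\label{realize}
Suppose that $\sum_t\delta_t=\infty$. Let $H$ be an admissible record network with a vertex $o$ of level $0$. There are an infinite connected graph $G$ of maximum degree at most four and an environment on $G$ with the following properties.
\begin{itemize}
\item[(a)] Assumptions \ref{ratio} and \ref{speed} hold, $c_0\equiv K$, and each conductance eventually equals $1$. If $\delta_t=\log K$ for all $t$, the only values taken are $K$ and $1$.
\item[(b)] Simple random walk on $G$ is recurrent if and only if $H$ is recurrent for its base conductances.
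\item[(c)] Suppose that the record walk on $H$, from every starting vertex, almost surely visits $o$ finitely often (respectively, infinitely often). Then the walk on $G$, from every starting vertex, is transient (respectively, recurrent).
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: The graph.} For each vertex $x$ of $H$, let $w^*(x)$ be the largest base conductance of an edge at $x$. Choose powers of two $n_x\ge\max\{1,4w^*(x)\}$ such that
\begin{equation}\label{summable}
\sum_x w^*(x)/n_x<\infty.
\end{equation}
Replace $x$ by a set $\Lambda_x$ of $n_x$ vertices.

For each edge $e=\{x,y\}$, choose a power of two $n_e\ge\max\{n_x,n_y\}$ such that $n_e/w(e)$ is an integer. Then
\[
m_e=2+n_e\Big(\frac1{w(e)}-\frac2{n_x}-\frac2{n_y}\Big)
\]
is an integer and is at least $2$. Connect $\Lambda_x$ to $\Lambda_y$ by a \emph{channel}, which is the following sequence of layers: $\Lambda_x$; a layer of size $n_x$; layers whose sizes double until they reach $n_e$; $m_e$ further layers of size $n_e$; layers whose sizes halve until they reach $n_y$; and $\Lambda_y$. Consecutive layers of equal size are joined by a perfect matching. When the sizes differ, each vertex of the smaller layer is joined to its own pair of vertices in the larger one.

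For simple random walk inside the channel, the index of the layer is a birth and death chain. Its conductances are the numbers of edges between consecutive layers, so its total resistance is
\[
\frac1{n_x}+\Big(\frac1{n_x}-\frac1{n_e}\Big)+\frac{m_e}{n_e}+\Big(\frac1{n_y}-\frac1{n_e}\Big)+\frac1{n_y}=\frac1{w(e)}.
\]
After stepping from $\Lambda_x$ into the channel, the walk therefore reaches $\Lambda_y$ before returning to $\Lambda_x$ with probability $w(e)/n_x$.

Finally, attach to each vertex of $\Lambda_x$ a \emph{trap}, which consists of one edge leading to the root of a complete binary tree of depth $h_x$. The depths are chosen in Step 3. After stepping into a trap, simple random walk reaches a leaf before leaving the trap with probability at least $1/2$, because the resistance from the root to the leaves is less than $1$.

All degrees are at most four. Every component of this graph meets every $\Lambda_x$, and we let $G$ be any component.

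\emph{Step 2: The induced walk on $H$.} At each time $t$, all edges in the channel of $e$ will have a common conductance $\theta_t(e)\in[1,K]$, and all edges in traps will have a common conductance in $[1,K]$. Inside a channel or a trap, the walk is then a simple random walk. Every transition along an edge has probability at least $1/(4K)$.

Call a step from $\Lambda_x$ into a channel a \emph{crossing} if the walk reaches the far end of that channel before returning to $\Lambda_x$. Let $Y_0,Y_1,\ldots$ list the vertices $x$ whose sets $\Lambda_x$ are visited, with consecutive repetitions deleted. Let $s_j$ be the time at which the crossing from $Y_j$ to $Y_{j+1}$ starts. These times are almost surely finite, since channels and traps are finite.

A walk that is in $\Lambda_x$ at time $t$ starts a crossing of $e$ with probability
\begin{equation}\label{cross}
\frac{\theta_t(e)}{\Theta_t(x)}\cdot\frac{w(e)}{n_x},
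\end{equation}
where $\Theta_t(x)$ is the total conductance at a vertex of $\Lambda_x$. This has the following consequence.
\begin{itemize}
\item[($*$)] Given the history up to the arrival at $Y_j$, and given $s_j=t$, the edge leading to $Y_{j+1}$ is chosen with probability proportional to $\theta_t(e)w(e)$.
\end{itemize}
For simple random walk on $G$, it follows that $Y$ is the walk on $H$ with base conductances. The finite set $\Lambda_o$ is visited infinitely often exactly when $Y$ visits $o$ infinitely often. This proves (b), whatever the depths $h_x$.

\emph{Step 3: The schedule.} We choose times $0=r_0<t_0<r_1<t_1<\cdots$ by induction. Given $r_k$, let $t_k$ be the first time with $\sum_{s=r_k}^{t_k-1}\delta_s\ge\log K$. For each edge $e$ with $\sigma(e)=k$, put $\theta_t(e)=K$ for $t\le r_k$, and
\[
\theta_t(e)=\max\Big\{1,\ K\exp\Big(-\sum_{s=r_k}^{t-1}\delta_s\Big)\Big\}\qquad\text{for }t>r_k.
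\]
The traps are lowered in the same way as the channels with $\sigma(e)=0$. This gives (a), and it also gives
\begin{equation}\label{window}
\theta_t(e)w(e)=c^{(k)}(e)\qquad\text{for all $e$ and all }t\in[t_k,r_{k+1}].
\end{equation}

Put $h_x=t_k$ for every $x$ of level $k$. Let $F_k$ consist of the sets $\Lambda_x$ with $\ell(x)\le k$, together with their traps and the interior layers of their channels. This set is finite and is now completely specified. A walk leaves it by entering some $\Lambda_y$ with $\ell(y)>k$. Choose $r_{k+1}>t_k$ so large that the walk with the conductances of time $t_k$, started anywhere in $F_k$, leaves $F_k$ in fewer than $r_{k+1}-t_k$ steps with probability at least $1-2^{-k}$.

\emph{Step 4: The walk keeps to the schedule.} Call $k$ \emph{late} if the walk has not left $F_k$ before time $r_{k+1}$. For all large $k$ the starting vertex lies in $F_k$, and the Markov property at time $t_k$ shows that $k$ is late with probability at most $2^{-k}$.

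Call $x$ \emph{early} if a crossing starts from $\Lambda_x$ before time $t_{\ell(x)}$. At each visit to $\Lambda_x$, the walk has probability at least $1/(8K)$ of entering the trap and reaching a leaf before it returns. This takes more than $t_{\ell(x)}$ steps. The expected number of visits to $\Lambda_x$ before time $t_{\ell(x)}$ is therefore at most $8K$. By (\ref{cross}), each visit starts a crossing with probability at most $w^*(x)/n_x$. Hence $x$ is early with probability at most $8Kw^*(x)/n_x$.

By (\ref{summable}) and the Borel--Cantelli lemma, almost surely only finitely many $k$ are late and only finitely many $x$ are early. In particular, $M_j=\max_{i\le j}\ell(Y_i)$ tends to infinity. Call the index $j$ \emph{punctual} if
\[
t_k\le s_j<r_{k+1},\qquad\text{where }k=M_j.
\]
Almost surely all large $j$ are punctual. The first inequality holds because some $Y_i$ with $i\le j$ has level $k$ and is not early, so that $s_j\ge s_i\ge t_k$. The second holds because the walk has not left $F_k$ by time $s_j$, and $k$ is not late.

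\emph{Step 5: Comparison with the record walk.} Fix $k$, and let $\rho$ be the first index with $\ell(Y_\rho)\ge k$, so that $M_\rho=\ell(Y_\rho)$. Let $\Omega_k$ be the event that all $j\ge\rho$ are punctual. Write $Q_y$ for the law of the record walk from $y$. By ($*$), (\ref{window}) and induction on $m$, every finite path $y_0,\ldots,y_m$ satisfies
\begin{multline*}
P\big(Y_{\rho+i}=y_i\text{ for }0\le i\le m,\text{ and }\rho,\ldots,\rho+m-1\text{ are punctual}\big)\\
\le P(Y_\rho=y_0)\,Q_{y_0}(y_0,\ldots,y_m).
\end{multline*}
The law of $(Y_{\rho+i})_{i\ge0}$ restricted to $\Omega_k$ is thus dominated by a mixture of the laws $Q_y$, first on cylinder sets and then on all measurable sets. By Step 4, $P(\Omega_k)\to1$. Under the hypothesis of (c), it follows that $Y$ almost surely visits $o$ finitely often (respectively, infinitely often). The same is then true of the visits of the walk on $G$ to $\Lambda_o$.

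Since transition probabilities along edges are at least $1/(4K)$, L\'evy's lemma shows that almost surely either all vertices of $G$ are visited infinitely often or none is. This proves (c).
\end{proof}

\section{Recurrence and Transience}\label{results}

\subsection{Main Result}

\begin{theorem}\label{main}
Let $K>1$ and $\sum_t\delta_t=\infty$. There are connected graphs $G_1$ and $G_2$ of maximum degree at most four, each with an environment that decreases from $c_0\equiv K$ to $c_\infty\equiv1$ and satisfies Assumption \ref{speed}, such that the following hold from every starting vertex.
\begin{itemize}
\item[(a)] Simple random walk on $G_1$ is recurrent, and the walk in the environment is transient.
\item[(b)] Simple random walk on $G_2$ is transient, and the walk in the environment is recurrent.
\end{itemize}
If $\delta_t=\log K$ for all $t$, then each conductance changes only once.
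\end{theorem}

\begin{proof}
By Theorem \ref{realize}, it suffices to construct admissible record networks with the corresponding properties. We use the valves of Theorem \ref{valve}. To \emph{shift} a valve means to add one constant to all of its levels and switch levels. This does not affect the record walk from its entry. The vertex $o$ has level $0$, and edges outside the valves have switch level $0$.

\vskip .5pc
(a) Join $o$ to a vertex $a_1$ by an edge of conductance $1/2$. For each $n\ge1$, insert a $(2^{-n},2^{-n})$-valve with entry $a_n$ and exit $a_{n+1}$. Shift the valves so that each $a_n$ has the same level in the two valves that contain it. The resulting record network is admissible. It is recurrent for the base conductances, because the valves are in series and the $n$th has resistance at least $4^n$.

Start the record walk anywhere. For every large $n$ it reaches $a_n$ almost surely, since only finitely many vertices precede $a_n$. At the first such visit the record is $\ell(a_n)$. From then on, all edges between $o$ and $a_n$ have their base conductances. Their effective conductance between $a_n$ and $o$ is at most $4^{-(n-1)}\le2^{-n}$, so they act on the $n$th valve as a leak of at most $2^{-n}$. By Definition \ref{valvedef}(c), the walk visits $o$ between its first visits to $a_n$ and to $a_{n+1}$ with probability at most $2^{-n}$. By the Borel--Cantelli lemma, it visits $o$ finitely often.

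\vskip .5pc
(b) Take two rays $a_0,a_1,\ldots$ and $b_0,b_1,\ldots$ with $a_0=b_0=o$. Give $\{a_{n-1},a_n\}$ conductance $2^n$, and give $\{b_{n-1},b_n\}$ conductance $g_n=2^{-n^2}$. For each $n\ge1$, insert a $(\gamma_n,\eta_n)$-valve with entry $a_n$ and exit $b_n$, where
\[
\gamma_n=2^n+2^{n+1},\qquad \eta_n=g_{n+1}/\gamma_n\le1/2.
\]
Its effective base conductance $C_n$ is at most $g_{n+1}$. Shift the valves so that all levels in each exceed those in the preceding ones. The resulting record network is admissible. It is transient for the base conductances, because the first ray has finite resistance.

Let $R_n$ consist of $o$ and the first $n$ valves, and let $n$ be large enough that the starting vertex lies in $R_{n-1}$. The record walk almost surely leaves $R_{n-1}$. It does so at $a_n$ or at $b_n$, and the level of that vertex becomes the record. If it is at $a_n$, the two ray edges there act as a leak of conductance $\gamma_n$. With probability at least $1/2$, the walk then reaches $b_n$ without using either of them.

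Once the walk is at $b_n$, all edges meeting $R_n$ have their base conductances. Started from $b_j$ with $1\le j\le n$, the walk reaches $b_{j-1}$ before $b_{j+1}$ and $a_j$ with probability
\[
\frac{g_j}{g_j+g_{j+1}+C_j}\ge\frac1{1+2g_{j+1}/g_j}=\frac1{1+4^{-j}}.
\]
It therefore goes from $b_n$ to $o$ without leaving $R_n$ with probability at least $\prod_{j\ge1}(1+4^{-j})^{-1}\ge\exp(-1/3)$.

Thus, given the history up to the first exit from $R_{n-1}$, the walk visits $o$ before its first exit from $R_n$ with probability at least $\exp(-1/3)/2$. By L\'evy's lemma, it visits $o$ infinitely often.
\end{proof}

In part (a) the valves carry the walk outward across ever larger resistances. In part (b) they intercept it on its way to infinity and bring it back. Each valve works only once, which is why monotonicity is no obstacle.

The same proof allows the size of the decrease to vanish at infinity. Build the $n$th valve with a ratio $K_n\in(1,K]$, where $K_n\to1$. In Theorem \ref{realize}, start the channels of that valve at $K_n$, and start all other edges at $1$. The estimates there use only that conductances lie in $[1,K]$. Hence both reversals occur in environments where, for every $\epsilon>0$, only finitely many edges ever have conductance above $1+\epsilon$.

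\subsection{Limits on the Rate of Decrease}

The condition $\sum_t\delta_t=\infty$ in Theorem \ref{main} cannot be weakened. To show this we use the theorem of Li and Park \cite{LP} for increasing conductances. It states that if $c_t\uparrow c_\infty$ is deterministic, then the walk is recurrent when $c_\infty$ is recurrent, and transient when $c_0$ is transient. We need it only when $c_\infty/c_0$ is bounded. The rescaling in the next proof is borrowed from Dembo, Huang and Zheng \cite{DHZ}.

\begin{theorem}\label{rate}
For every $K>1$ and every sequence $\delta_t\ge0$, the following statements are equivalent.
\begin{itemize}
\item[(a)] $\sum_t\delta_t<\infty$.
\item[(b)] On every connected, locally finite graph, every environment that satisfies Assumptions \ref{ratio} and \ref{speed} and has $c_0$ recurrent gives a recurrent walk.
\item[(c)] On every connected, locally finite graph, every environment that satisfies Assumptions \ref{ratio} and \ref{speed} and has $c_0$ transient gives a transient walk.
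\end{itemize}
\end{theorem}

\begin{proof}
If (a) fails, then Theorem \ref{main} contradicts both (b) and (c). Suppose that (a) holds, and put $\tilde c_t=\exp(\sum_{s<t}\delta_s)\,c_t$. This environment defines the same walk as $c_t$. It is nondecreasing by Assumption \ref{speed}, and
\[
c_0\le\tilde c_t\le\exp\Big(\sum_s\delta_s\Big)c_0.
\]
Its limit is therefore recurrent whenever $c_0$ is. Both (b) and (c) now follow from the theorem of Li and Park.
\end{proof}

The criterion does not involve $K$. Thus a bound on the total decrease of each edge, however tight, gives no protection beyond what the bound on the rate already provides.

\section{Conclusions}\label{conclusions}

We have shown that the recurrence and transience of a random walk are not stable under arbitrarily small deterministic decreases of the conductances, even on graphs of maximum degree four. We have also shown that summability is the exact condition on the rate of decrease under which they are stable. The reversals come from forceful links whose influence is governed by the frequency with which the walk returns to them. In a network where that frequency is critical, any decrease is enough to make their influence dominant.

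Our graphs are built for the purpose, and the switching times grow very quickly. The results leave open whether a sufficiently small decrease is harmless on a given graph such as $\mathbb Z^d$. They also leave open whether it preserves recurrence on trees. The valve constructed here depends on cycles of many lengths, so the case of trees would require a different argument.

\newpage
\noindent\textbf{\large Appendix A}
\vskip .5pc
\noindent\textbf{\large A Lyapunov Function for the Depth, Section \ref{influence}}
\vskip .5pc

\begin{lemma}\label{lyapunov}
For every $K>1$, there are $\alpha\in(1/2,1)$, $B\ge0$ and $\kappa\in(0,1]$ with the following property. If $f(0)=0$ and $f(d)=d^\alpha+B$ for $d\ge1$, then the chain (\ref{depth}) satisfies
\[
E[f(\Delta_{j+1})-f(\Delta_j)\mid\Delta_j=d]\le-\kappa d^{\alpha-1}\qquad\text{for all }d\ge1.
\]
\end{lemma}

\begin{proof}
For a function $f$ with $f(0)=0$ and for $d\ge1$, the expected increment equals $\mathcal Lf(d)$ divided by the total weight, where
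\begin{align*}
\mathcal Lf(d)={}&\sum_{h=1}^dw_h\big[f(d+h)+f(d-h)-2f(d)\big]\\
&+\sum_{h>d}w_h\big[f(d+h)-(K+1)f(d)\big].
\end{align*}
The total weight is at most $(K+1)S$. It is therefore enough to bound $\mathcal Lf(d)$ above by a negative multiple of $d^{\alpha-1}$.

Let $\alpha\in[1/2,3/4]$ and $g(d)=d^\alpha$, and define
\[
\varphi_\alpha(s)=\frac{(1+s)^\alpha+(1-s)^\alpha-2}{s^2},\qquad
\psi_\alpha(s)=\frac{(1+s)^\alpha-1-K}{s^2}.
\]
Then
\[
d^{1-\alpha}\mathcal Lg(d)=\frac1d\sum_{h=1}^d\varphi_\alpha(h/d)+\frac1d\sum_{h>d}\psi_\alpha(h/d)+O(1/d),
\]
where the error comes from the additional unit of weight in $w_1$. The function $\varphi_\alpha$ extends continuously to $0\le s\le1$ and is bounded there, uniformly in $\alpha$. For $s\ge1$, we have $|\psi_\alpha(s)|=O(s^{-5/4})$, again uniformly in $\alpha$. The Riemann sums therefore converge:
\[
\lim_{d\to\infty}d^{1-\alpha}\mathcal Lg(d)=I(\alpha):=\int_0^1\varphi_\alpha(s)\,ds+\int_1^\infty\psi_\alpha(s)\,ds.
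\]
By dominated convergence, $I$ is continuous in $\alpha$.

We now evaluate $I(1/2)$. For $s>-1$ and $s\ne0$, the function $(\sqrt{1+s}-1)/s^2$ has the antiderivative
\[
\Phi(s)=-\frac1{1+\sqrt{1+s}}+\frac12\log\left|\frac{\sqrt{1+s}-1}{\sqrt{1+s}+1}\right|.
\]
We have $\Phi(-1)=-1$ and $\Phi(\infty)=0$, and $\Phi(\epsilon)-\Phi(-\epsilon)\to0$ as $\epsilon\downarrow0$. Hence
\[
I(1/2)=\lim_{\epsilon\downarrow0}\Big(\int_{-1}^{-\epsilon}+\int_\epsilon^\infty\Big)\frac{\sqrt{1+s}-1}{s^2}\,ds-K\int_1^\infty\frac{ds}{s^2}=1-K<0.
\]
By continuity, we can fix $\alpha\in(1/2,3/4]$ with $I(\alpha)<0$. There is then a $d_0$ such that $\mathcal Lg(d)\le\frac12I(\alpha)d^{\alpha-1}$ for all $d>d_0$.

Finally, the function $\chi(d)=\mathbf 1_{\{d\ge1\}}$ satisfies
\[
\mathcal L\chi(d)=-w_d-K\sum_{h>d}w_h<0\qquad\text{for every }d\ge1.
\]
For $B$ large enough, $f=g+B\chi$ therefore satisfies $\mathcal Lf(d)\le\frac12I(\alpha)d^{\alpha-1}$ for the finitely many $d\le d_0$ as well.
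\end{proof}

\vskip 1pc
\noindent\textbf{\large Appendix B}
\vskip .5pc
\noindent\textbf{\large Valves of Bounded Degree, Section \ref{valves}}
\vskip .5pc

\begin{lemma}\label{degree}
If there is a $(\gamma,\eta/2)$-valve, then there is a $(\gamma,\eta)$-valve of maximum degree three, with entry and exit of degree one and with dyadic rational resistances.
\end{lemma}

\begin{proof}
Replace each vertex $x$ by a path that has one vertex for each edge at $x$, and attach the original edges to distinct vertices of this path. Extend the paths of $a$ and $b$ by one more vertex each. These two vertices are the new entry and exit. All vertices in the path of $x$ have level $\ell(x)$. The edges within the paths have base conductance $\lambda$ and switch level $0$. The conditions on degrees and levels then hold. Contracting the paths recovers the original valve, so the effective base conductance is at most $\eta\gamma/2$.

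Attach the leak to the new entry and let $\lambda\to\infty$. While the walk remains in the path of $x$, the record is constant. Let $c_i$ be the current conductance from the $i$th vertex of this path to the outside, including the leak, and let $L$ be the Laplacian of the path. A walk that enters at vertex $i'$ leaves along an edge of conductance $c$ at vertex $i$ with probability
\[
c\,\big[(\lambda L+\operatorname{diag}(c_1,c_2,\ldots))^{-1}\big]_{i'i}.
\]
The kernel of $L$ consists of the constant vectors, so every entry of this inverse tends to $1/\sum_ic_i$. The exit probabilities therefore converge to the transition probabilities of the original valve. Moreover, a walk that enters the path of $b$ reaches the new exit before leaving that path with probability tending to one.

It follows that the probability of each finite route from $a$ to $b$ converges to its original value. By Fatou's lemma, the probability of reaching the exit before absorption is greater than $1-\eta$ when $\lambda$ is large.

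The inequalities in Definition \ref{valvedef}(b) and (c) are now both strict. The effective conductance is continuous in the base conductances. So is the probability in (c), since it is an absorption probability for the finite Markov chain formed by the position and the record. We may therefore replace the resistances by nearby dyadic rationals.
\end{proof}

\end{document}
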